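\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\title[The singular set in optimal transport: a short proof]{A short proof of the dimension bound for the singular set in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 49Q22, 28A78}
\keywords{Optimal transport, Monge-Amp\`ere equation, singular set, Hausdorff dimension}

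\begin{document}

\begin{abstract}
Chen, Li, Li, Liu and Wu recently showed that the singular set of the optimal map between smooth positive densities on bounded smooth domains of $\R^n$ has Hausdorff dimension at most $n-1$. We give a short proof, the same in every dimension, in which a double counting argument replaces their blow-up analysis. If the target boundary is only of class $C^{d+1}$, the proof gives the bound $n-1+1/d$.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Consider two bounded open subsets $\Omega,\Omega^*$ of $\R^n$, $n\ge2$, carrying probability densities $f$ and $g$ with
\begin{equation}\label{densities}
\lambda\le f\le\Lambda\ \text{ in }\Omega\quad\text{and}\quad \lambda\le g\le\Lambda\ \text{ in }\Omega^*
\end{equation}
for some positive constants $\lambda,\Lambda$. Among the maps that push $f\,dx$ forward to $g\,dy$, the quadratic transport cost is minimized by the gradient of a convex function $u$, as shown by Brenier~\cite{B91}. Thus
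\begin{equation}\label{transport}
(Du)_\#(f\,dx)=g\,dy.
\end{equation}
Because $\Omega^*$ is bounded, $u$ can be taken convex and Lipschitz on all of $\R^n$.

Caffarelli~\cite{C92} proved interior regularity of $u$ when the target is convex, and showed that $Du$ may jump when it is not. For nonconvex targets, regularity outside a relatively closed null set is due to Figalli~\cite{F10} in the plane, to Figalli and Kim~\cite{FK10} in all dimensions, and to De Philippis and Figalli~\cite{DPF15} for general costs. The survey~\cite{DPF14} asks how large this null set can be. More is known for special targets: see Kitagawa and McCann~\cite{KM19} and Chen and Liu~\cite{CL} for separated components, and McCann and Rakshit~\cite{MR26} for a length bound when the target is a planar polygon. For general smooth domains the question was answered by Chen, Li, Li, Liu and Wu~\cite{CLLLW}. The purpose of this paper is to give a simpler proof of their theorem.

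Call $x\in\Omega$ \emph{regular} if $u$ is $C^\infty$ with $D^2u>0$ in a neighborhood of $x$. The remaining points of $\Omega$ form the \emph{singular set} $\Sigma$, which is relatively closed.

\begin{theorem}\label{main}
Assume that the densities $f\in C^\infty(\Omega)$ and $g\in C^\infty(\Omega^*)$ satisfy \eqref{densities}, and let $u$ be as in \eqref{transport}. If $\partial\Omega^*$ is of class $C^\infty$, then
\[
\dimH\Sigma\le n-1.
\]
If $\partial\Omega^*$ is of class $C^{d+1}$ for an integer $d\ge2$, then $\dimH\Sigma\le n-1+1/d$.
\end{theorem}

The first assertion is \cite[Theorem~1.1]{CLLLW}, where the domains are also assumed connected and $\partial\Omega$ smooth. As observed there, $n-1$ cannot be lowered. We do not know whether the term $1/d$ in the second assertion is optimal.

By the theorem of Figalli and Kim, $u$ has a subgradient on $\partial\Omega^*$ at every singular point. Theorem~\ref{main} therefore reduces to a statement about convex functions, which needs only a one-sided bound on the Jacobian of $Du$.

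\begin{proposition}\label{key}
Let $u:\R^n\to\R$ be convex and Lipschitz, and let $\Omega\subset\R^n$ be open. Assume that, for some constant $M$,
\begin{equation}\label{jacobian}
|\{x\in\Omega:Du(x)\in Y\}|\le M|Y|\qquad\text{for every Borel set }Y\subset\R^n.
\end{equation}
If $\Gamma\subset\R^n$ is an embedded hypersurface of class $C^{d+1}$, $d\ge2$, then
\[
\dimH\{x\in\Omega:\partial u(x)\cap\Gamma\ne\varnothing\}\le n-1+1/d.
\]
\end{proposition}

Here is the idea of the proof. Write $\Gamma$ locally as $\{F=0\}$, and choose $T(x)\in\partial u(x)\cap\Gamma$ at each point $x$ of the set in question. For a small piece $G$ of this set, let $r$ and $\beta$ be the diameters of $G$ and $T(G)$, and put $h=r\beta$. If $G$ lies close to a hyperplane, or if $T(G)$ falls into a bounded number of small clusters, then $G$ can be subdivided so as to halve a weight that controls its Hausdorff content. When neither happens we call $G$ \emph{spread}. To count spread sets we use the slices $\{y_i=s,\ F(y)=t\}$, which have codimension two. The sections of $u$ of height $2h$ with slope in a given slice fill a volume $O(h)$. On the other hand, the convex hull of a spread set lies in this union for a set of parameters $(s,t)$ of measure at least $c\beta$ with respect to $ds\,dt/(h+|t|)$, provided that $\beta^d\le r$. Hence disjoint hulls of this kind have total volume $O(h/\beta)=O(r)$ up to logarithms, as for the $r$-neighborhood of a hypersurface. Sets with $\beta^d>r$ are rare because $u$ is convex.

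Three ideas are taken from~\cite{CLLLW}: replacing $F$ by a Taylor polynomial where $Du$ obeys a H\"older bound, using an integrable weight that concentrates on $\Gamma$, and ending with a covering that contracts a weight depending on two scales. The new ingredient is the count of spread sets by slices. It takes the place of the growth and localization estimates, the selection by Macbeath regions, the measures on the subgradient graph and the classification of blow-up limits in~\cite{CLLLW}. No compactness argument is needed, and the plane and the points of nondifferentiability require no separate treatment. Lemmas~\ref{oscillation} and~\ref{sectionvolume} are known and are reproved in a few lines. Lemma~\ref{slice} adapts the net construction of Dudley~\cite{D74} and Bronshteyn and Ivanov~\cite{BI75} for approximating convex bodies by polytopes.

Section~\ref{preliminaries} collects the known results we use. Section~\ref{localization} contains the volume estimates for sections, and Section~\ref{counting} the count of spread sets. Section~\ref{covering} deals with the remaining points and concludes the proof.

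\section{Preliminaries}\label{preliminaries}

We write $\partial u$ for the subdifferential, $B_r(x)$ for the closed ball, $B_r=B_r(0)$, and $|\cdot|$ for Lebesgue measure in the relevant dimension. The only input from regularity theory is the following result of Figalli and Kim~\cite[Section~3]{FK10}, which rests on Caffarelli's interior estimates.

\begin{theorem}[Figalli--Kim]\label{figallikim}
Let $\Omega,\Omega^*$ be bounded open sets, let $f\in C^\infty(\Omega)$ and $g\in C^\infty(\Omega^*)$ satisfy \eqref{densities}, and let $u$ be as in \eqref{transport}. If $x\in\Omega$ and $\partial u(x)\cap\Omega^*\ne\varnothing$, then near $x$ the function $u$ is $C^\infty$ and solves $\det D^2u=f/g(Du)$. In particular $x$ is regular.
\end{theorem}

John's theorem~\cite{J48} states that for every compact convex set $S\subset\R^n$ with nonempty interior there are a point $z$ and an invertible matrix $A$ such that
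\begin{equation}\label{john}
z+AB_1\subset S\subset z+nAB_1.
\end{equation}

Let $q$ be a polynomial of one variable of degree at most $d$, let $J$ be a nondegenerate compact interval, and let $s_0,\dots,s_d\in J$ have mutual distances at least $\kappa>0$. Equivalence of norms in finite dimensions and Lagrange interpolation give, respectively,
\begin{equation}\label{polynomials}
\max_J|q|\le\frac{C(d)}{|J|}\int_J|q|\quad\text{and}\quad
\max_J|q|\le(d+1)\Bigl(\frac{|J|}{\kappa}\Bigr)^d\max_k|q(s_k)|.
\end{equation}

Finally, the gradient of a convex function has small oscillation on most small balls. For estimates of this type see Carlier, Delalande and M\'erigot~\cite[Section~2]{CDM}. The integrand below is upper semicontinuous, hence measurable.

\begin{lemma}\label{oscillation}
If $u:\R^n\to\R$ is convex and $L$-Lipschitz and $B$ is a ball of diameter at most $1$, then
\[
\int_B\diam\partial u(B_r(x))\,dx\le C(n)Lr\qquad(r>0).
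\]
\end{lemma}

\begin{proof}
Put $a=2\sqrt n\,r$ and
\[
\sigma(x)=\sum_{i=1}^n\bigl(u(x+ae_i)+u(x-ae_i)-2u(x)\bigr).
\]
Given $p\in\partial u(x)$, the convex function $w(z)=u(x+z)-u(x)-p\cdot z$ is nonnegative, and its values at the points $\pm ae_i$ add up to $\sigma(x)$. The convex hull of these points contains $B_{2r}$, so $0\le w\le\sigma(x)$ on $B_{2r}$. The subgradients of $w$ on $B_r$ thus have length at most $\sigma(x)/r$, whence $\diam\partial u(B_r(x))\le2\sigma(x)/r$.

The $i$th term of $\sigma$ equals $u_i(x+ae_i)-u_i(x)$, where $u_i(x)=u(x)-u(x-ae_i)$ and $|u_i|\le La$. Its integral over $B$ is therefore at most $La\,|B\triangle(B+ae_i)|\le C(n)La^2$. Summing over $i$ proves the lemma.
\end{proof}

\section{Localization and section estimates}\label{localization}

\subsection{The duality gap}\label{gap}

Let $u,\Omega,\Gamma$ be as in Proposition~\ref{key}, and let $L$ be the Lipschitz constant of $u$. The set $\Omega$ is a countable union of closed balls of diameter at most $1$. The hypersurface $\Gamma$ is a countable union of pieces, each of which lies, after a rotation, in the graph of a compactly supported $C^{d+1}$ function. Rotating $x$ and $y$ together and translating $x$ preserve \eqref{jacobian}. Hence it suffices to bound the dimension of
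\[
E=\{x\in B:\partial u(x)\cap\Gamma\ne\varnothing\},
\]
where $B\subset\Omega\cap B_{1/2}$ is a closed ball and
\[
\Gamma=\{F=0\},\qquad F(y)=y_n-\varrho(y'),\qquad y=(y',y_n),\qquad\varrho\in C_c^{d+1}(\R^{n-1}).
\]
For each $x\in E$ choose $T(x)\in\partial u(x)\cap\Gamma$, so that $|T(x)|\le L$. No measurability of $T$ is required. From now on, positive constants $c,C$ depend only on $n,d,M,L,\varrho$, while $c_\theta,C_\theta$ may also depend on a parameter $\theta\in(0,1)$.

For $x\in B$ and $y\in\R^n$ define
\[
\Phi(x,y)=u(x)-x\cdot y+\max_{z\in B}\{z\cdot y-u(z)\}.
\]
This function is nonnegative and continuous, and it vanishes when $y\in\partial u(x)$. It is convex in each variable separately, and $1$-Lipschitz in $y$ because $\diam B\le1$. Expanding both sides shows that
\begin{equation}\label{exchange}
\Phi(x,\tilde y)+\Phi(\tilde x,y)=\Phi(x,y)+\Phi(\tilde x,\tilde y)+(x-\tilde x)\cdot(y-\tilde y).
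\end{equation}
The \emph{section} of height $h\ge0$ and slope $y$ is the compact convex set
\[
S_h(y)=\{x\in B:\Phi(x,y)\le h\}.
\]
For $Y\subset\R^n$ we put $S_h(Y)=\bigcup_{y\in Y}S_h(y)$; this set is compact when $Y$ is. Hypothesis \eqref{jacobian} enters only through the next estimate, for which compare Mooney~\cite[Lemma~2.2]{Mo15}.

\begin{lemma}\label{sectionvolume}
For all $y\in\R^n$ and $h\ge0$ we have $|S_h(y)|\le Ch^{n/2}$.
\end{lemma}

\begin{proof}
We may assume that $S=S_h(y)$ has nonempty interior. Take $z,A$ as in \eqref{john}. On $B_1$ the convex function $X\mapsto\Phi(z+AX,y)$ takes values in $[0,h]$. Its gradient $A^{\mathsf T}(Du(z+AX)-y)$ thus has length at most $2h$ almost everywhere in $B_{1/2}$. In other words, $Du$ sends almost every point of $z+AB_{1/2}$ into $y+2hA^{-\mathsf T}B_1$. By \eqref{jacobian},
\[
2^{-n}|\det A|\le M(2h)^n|\det A|^{-1}.
\]
Since $|S|\le C|\det A|$, the lemma follows.
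\end{proof}

\subsection{Sections along a slice}\label{slices}

For $1\le i\le n-1$ and $(s,t)\in\R^2$, define the \emph{slice}
\[
\Gamma^i_{s,t}=\{y\in B_{L+1}:y_i=s,\ F(y)=t\}.
\]

\begin{lemma}\label{slice}
For $0<h\le1$ we have $|S_h(\Gamma^i_{s,t})|\le Ch$, uniformly in $i,s,t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sectionvolume}, it is enough to cover $S_h(\Gamma^i_{s,t})$ by at most $Ch^{-(n-2)/2}$ sections of height $3h$. If $n=2$, the slice has at most one point and this is clear.

Let $n\ge3$. For $w\in\R^{n-2}$, let $y'\in\R^{n-1}$ be obtained from $w$ by inserting $s$ in the $i$th place, and set $\psi(w)=(y',\varrho(y')+t)$. Every point of the slice is of the form $\psi(w)$ with $|w|\le L+1$. There is a constant $C_0$, independent of $i,s,t$, such that
\[
|D\psi|\le C_0\quad\text{and}\quad|\psi(\tilde w)-\psi(w)-D\psi(w)(\tilde w-w)|\le C_0|w-\tilde w|^2.
\]
To each pair $(x,w)$ with $|w|\le L+1$ and $x\in S_h(\psi(w))$, attach the label
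\[
\zeta=D\psi(w)^{\mathsf T}x+(C_0+1)w\in\R^{n-2}.
\]
Take two such pairs $(x,w)$ and $(\tilde x,\tilde w)$, with labels $\zeta$ and $\tilde\zeta$. Expand $\psi$ about $w$ in the term containing $x$, and about $\tilde w$ in the term containing $\tilde x$. As $|x|,|\tilde x|\le1/2$, this gives
\begin{align*}
(x-\tilde x)\cdot(\psi(w)-\psi(\tilde w))
&\le\bigl(D\psi(w)^{\mathsf T}x-D\psi(\tilde w)^{\mathsf T}\tilde x\bigr)\cdot(w-\tilde w)+C_0|w-\tilde w|^2\\
&=(\zeta-\tilde\zeta)\cdot(w-\tilde w)-|w-\tilde w|^2\le|\zeta-\tilde\zeta|^2.
\end{align*}
If $|\zeta-\tilde\zeta|\le\sqrt h$, then \eqref{exchange} and $\Phi\ge0$ yield $x\in S_{3h}(\psi(\tilde w))$.

All labels lie in a ball of radius $C$ in $\R^{n-2}$. Divide this ball into at most $Ch^{-(n-2)/2}$ cells of diameter at most $\sqrt h$. For each cell containing a label, choose one pair $(\tilde x,\tilde w)$ labeled in it. The corresponding sections $S_{3h}(\psi(\tilde w))$ form the required cover.
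\end{proof}

\section{Counting spread sets}\label{counting}

\subsection{An area estimate}\label{areaestimate}

A convex set that contains several separated points of $\Gamma$ must meet many slices. The next lemma makes this precise. It is the only place where more than two derivatives of $F$ are used.

\begin{lemma}\label{area}
Let $b>0$ and $1\le i\le n-1$, and let $K\subset\R^n$ be a compact convex set with $\diam K\le2b$. Suppose that $K\cap\Gamma$ contains $d+1$ points whose $i$th coordinates differ pairwise by at least $\theta b/2$. Then the planar set $\Pi=\{(y_i,F(y)):y\in K\}$ satisfies
\[
\max_K|F|\le C_\theta\bigl(|\Pi|/b+b^{d+1}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\eta=|\Pi|/b+b^{d+1}$. The projection of $K$ to the $i$th axis is an interval $I$ with $\theta b/2\le|I|\le2b$. For $s\in I$, let $\omega(s)$ be the oscillation of $F$ on $K_s=K\cap\{y_i=s\}$. Since $K_s$ is connected, $F(K_s)$ is an interval, and so
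\[
|\Pi|=\int_I\omega(s)\,ds.
\]
Let $P$ be the Taylor polynomial of $F$ of degree $d$ at some point of $K$. Then $|F-P|\le Cb^{d+1}$ on $K$. Joining two points of $K$ that lie over the endpoints of $I$, we obtain an affine map $\ell:I\to K$ with $\ell(s)\in K_s$. Set $q=P\circ\ell$, a polynomial of degree at most $d$. We claim that
\begin{equation}\label{onevariable}
|F(y)-q(y_i)|\le C_\theta\eta\qquad(y\in K).
\end{equation}

Fix $y\in K$. Let $a$ be an endpoint of $I$ farthest from $y_i$, and let $J$ be the interval between $y_i$ and $a$, so that $|J|\ge\theta b/4$. Parametrize the segment from $y$ to $\ell(a)$ by an affine map $m:J\to K$ with $m(s)\in K_s$. The polynomial $P\circ m-q$ has degree at most $d$. Since $m(s)$ and $\ell(s)$ both belong to $K_s$,
\[
|P(m(s))-q(s)|\le\omega(s)+Cb^{d+1}\qquad(s\in J).
\]
The first inequality in \eqref{polynomials} now gives $|P\circ m-q|\le C_\theta\eta$ on $J$. Taking $s=y_i$ proves \eqref{onevariable}.

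At the given points of $K\cap\Gamma$ we have $F=0$, so \eqref{onevariable} bounds $|q|$ by $C_\theta\eta$ at $d+1$ points of $I$ with mutual distances at least $\theta b/2$. By the second inequality in \eqref{polynomials}, $|q|\le C_\theta\eta$ on all of $I$. Using \eqref{onevariable} once more, we conclude that $|F|\le C_\theta\eta$ on $K$.
\end{proof}

\subsection{The counting estimate}\label{countingestimate}

For a nonempty set $G\subset E$, write
\[
r(G)=\diam G\quad\text{and}\quad\beta(G)=\diam T(G).
\]
If $x,\tilde x\in G$, then \eqref{exchange} gives $\Phi(x,T(\tilde x))\le(x-\tilde x)\cdot(T(x)-T(\tilde x))\le r(G)\beta(G)$. As $\Phi$ is continuous and separately convex,
\begin{equation}\label{hulls}
\Phi\le r(G)\beta(G)\qquad\text{on }\conv G\times\overline{\conv T(G)}.
\end{equation}

\begin{definition}\label{spread}
A set $G\subset E$ with $r(G)>0$ is \emph{$\theta$-spread} if
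\begin{itemize}
\item[(a)] $|\conv G|\ge(\theta r(G))^n$, and
\item[(b)] for some $i\le n-1$, the set $T(G)$ contains $d+1$ points whose $i$th coordinates differ pairwise by at least $\theta\beta(G)$.
\end{itemize}
We denote by $Z_\theta$ the set of points that belong to $\theta$-spread sets of arbitrarily small diameter.
\end{definition}

By \eqref{hulls}, $\conv G$ lies in a section of height $r(G)\beta(G)$. Lemma~\ref{sectionvolume} therefore shows that condition (a) alone implies
\begin{equation}\label{betalower}
\beta(G)\ge c_\theta r(G).
\end{equation}

\begin{proposition}\label{spreadcount}
For every $\theta\in(0,1)$ we have $\dimH Z_\theta\le n-1+1/d$.
\end{proposition}

\begin{proof}
Let $0<r\le1/2$, and let $G_1,\dots,G_N$ be $\theta$-spread sets with diameters in $(r/2,r]$ whose convex hulls $X_j=\conv G_j$ are pairwise disjoint. Write $\beta_j=\beta(G_j)$. We first prove that
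\begin{equation}\label{totalvolume}
\sum_j|X_j|\le C_\theta r^{1-1/d}.
\end{equation}

\smallskip\noindent\emph{Step 1. Large oscillation.}
If $x\in X_j$, then $G_j\subset B_r(x)$, and hence $\diam\partial u(B_r(x))\ge\beta_j$. Lemma~\ref{oscillation} gives $\sum_j\beta_j|X_j|\le Cr$. Thus the indices with $\beta_j>r^{1/d}$ contribute at most $Cr^{1-1/d}$ to \eqref{totalvolume}.

\smallskip\noindent\emph{Step 2. Small oscillation.}
By \eqref{betalower}, the other indices satisfy $c_\theta r\le\beta_j\le r^{1/d}$. Sort them into at most $C_\theta\log(1/r)$ groups, in each of which (b) holds with the same $i$, and $b/2<\beta_j\le b$ for a common number $b\in[c_\theta r,r^{1/d}]$. Fix one group and put $h=rb$. Then
\[
b^{d+1}\le h\le b\quad\text{and}\quad c_\theta r^2\le h\le1/2.
\]
For $j$ in this group, define
\[
K_j=\overline{\conv T(G_j)}+[0,h]e_n\quad\text{and}\quad\Pi_j=\{(y_i,F(y)):y\in K_j\}.
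\]
Since $K_j\subset B_{L+1}$, all the sets $\Pi_j$ lie in a fixed square $Q=[-C,C]^2$. On $Q$ consider the measure
\[
d\nu=\frac{ds\,dt}{h+|t|},\qquad\nu(Q)\le C_\theta\log(1/r).
\]

We bound $\nu(\Pi_j)$ from below. By (b), the projection of $\Pi_j$ to the $s$-axis is an interval of length at least $\theta b/2$. Because $i\ne n$ and $F(y+\tau e_n)=F(y)+\tau$, each fiber of $\Pi_j$ over this interval has length at least $h$. Therefore $b^{d+1}\le h\le C_\theta|\Pi_j|/b$. Lemma~\ref{area} applies to $K_j$ and shows that $h+|t|\le C_\theta|\Pi_j|/b$ for all $(s,t)\in\Pi_j$. Consequently
\begin{equation}\label{manyslices}
\nu(\Pi_j)\ge c_\theta b.
\end{equation}

Next, \eqref{hulls} and the Lipschitz bound for $\Phi$ in $y$ give $\Phi\le2h$ on $X_j\times K_j$. If $(s,t)\in\Pi_j$, then $K_j$ meets $\Gamma^i_{s,t}$, and it follows that $X_j\subset S_{2h}(\Gamma^i_{s,t})$. The sets $X_j$ are disjoint, so Lemma~\ref{slice} yields
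\[
\sum_j|X_j|\,\mathbf 1_{\Pi_j}(s,t)\le Ch\qquad\text{for every }(s,t)\in Q,
\]
where the sum runs over the group. Integrating with respect to $\nu$ and using \eqref{manyslices}, we obtain
\[
\sum_j|X_j|\le C_\theta\frac hb\log(1/r)=C_\theta r\log(1/r).
\]
All groups together contribute at most $C_\theta r\log^2(1/r)\le C_\theta r^{1-1/d}$. This proves \eqref{totalvolume}.

\smallskip\noindent\emph{Step 3. Dimension.}
By (a), $|X_j|\ge c_\theta r^n$, so \eqref{totalvolume} gives $N\le C_\theta r^{1-n-1/d}$. Choose the family with $N$ as large as possible, and pick $x_j\in G_j$. The convex hull of any $\theta$-spread set with diameter in $(r/2,r]$ meets some $X_j$, and the set then lies in $B_{2r}(x_j)$. Taking $r=2^{-k}$, we see that for every $k_0\ge1$ the set $Z_\theta$ is covered by the balls so obtained with $k\ge k_0$. For $\gamma>n-1+1/d$, the $\gamma$th powers of their radii add up to at most
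\[
C_\theta2^\gamma\sum_{k\ge k_0}2^{-k(\gamma-n+1-1/d)},
\]
which tends to zero as $k_0\to\infty$. Hence $\HH^\gamma(Z_\theta)=0$.
\end{proof}

\section{The covering argument}\label{covering}

It remains to treat the points that lie in no small spread set. The subdivision below is modeled on \cite[Section~5.3]{CLLLW}. Here it is applied to arbitrary subsets of $E$, and the two alternatives come directly from Definition~\ref{spread}.

\begin{proposition}\label{remaining}
There is $\theta\in(0,1)$ such that $\HH^{n-1+1/d}(E\setminus Z_\theta)=0$.
\end{proposition}

\begin{proof}
Let $\delta=1/(3d)$. To a nonempty set $G\subset E$ assign the weight
\[
W(G)=r(G)^{n-1+\delta}\bigl(\beta(G)+r(G)^2\bigr)^\delta\ge r(G)^{n-1+1/d}.
\]

\smallskip\noindent\emph{Step 1. Subdivision.}
We claim that there are $\theta\in(0,1)$ and $r_0>0$ with the following property. If $G$ is not $\theta$-spread and $r(G)\le r_0$, then $G$ is a finite union of nonempty subsets $G_j$ with
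\begin{equation}\label{halving}
\sum_jW(G_j)\le\tfrac12W(G).
\end{equation}
Write $r=r(G)$ and $\beta=\beta(G)$. If $r=0$, then $W(G)=0$ and no subdivision is needed. Assume $r>0$.

Suppose that (a) fails. Then either $G$ lies in a hyperplane, or the inner ellipsoid in \eqref{john} for $\overline{\conv G}$ has a semiaxis of length at most $C\theta r$. In both cases $G$ lies in a slab of width $C\theta r$. We can thus cut $G$ into at most $C\theta^{1-n}$ subsets of diameter at most $\theta r$. Since $\beta(G_j)\le\beta$,
\[
\sum_jW(G_j)\le C\theta^{1-n}(\theta r)^{n-1+\delta}(\beta+r^2)^\delta=C\theta^\delta W(G).
\]

Suppose instead that (a) holds and (b) fails. With $c_\theta$ as in \eqref{betalower}, take $r_0=\theta c_\theta$. Then $\beta>0$ and $r^2\le\theta\beta$. For each $i\le n-1$, a maximal $\theta\beta$-separated subset of $\{y_i:y\in T(G)\}$ has at most $d$ elements, so this set is covered by $d$ intervals of length $2\theta\beta$. Accordingly, $G$ splits into at most $d^{n-1}$ subsets on which each of the first $n-1$ components of $T$ varies by at most $2\theta\beta$. As $T$ takes values in the Lipschitz graph $\Gamma$, these subsets satisfy $\beta(G_j)\le C\theta\beta$. Hence
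\[
\sum_jW(G_j)\le d^{n-1}r^{n-1+\delta}(C\theta\beta+r^2)^\delta\le C\theta^\delta W(G).
\]
In both cases $C$ does not depend on $\theta$. Choosing $\theta$ with $C\theta^\delta\le1/2$ proves the claim.

\smallskip\noindent\emph{Step 2. Iteration.}
Let $E_m$ be the set of points of $E$ that lie in no $\theta$-spread set of diameter at most $1/m$. Then $E\setminus Z_\theta=\bigcup_{m\ge1}E_m$. Each $E_m$ is a finite union of sets $G$ with $r(G)\le\min\{r_0,1/m\}$, and no subset of such a $G$ is $\theta$-spread. We may therefore apply \eqref{halving} to $G$, then to each of its pieces, and so on. After $k$ steps we obtain a finite cover $\{G_j\}$ of $G$ with
\[
\sum_j(\diam G_j)^{n-1+1/d}\le\sum_jW(G_j)\le2^{-k}W(G).
\]
Letting $k\to\infty$ gives $\HH^{n-1+1/d}(G)=0$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take $\theta$ from Proposition~\ref{remaining}. Together with Proposition~\ref{spreadcount}, it gives $\dimH E\le n-1+1/d$. This suffices by the reduction in Subsection~\ref{gap}.
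\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a Borel set $Y\subset\R^n$, \eqref{densities} and \eqref{transport} imply
\[
\lambda\,|\{x\in\Omega:Du(x)\in Y\}|\le\int_{Y\cap\Omega^*}g\,dy\le\Lambda|Y|.
\]
Thus \eqref{jacobian} holds with $M=\Lambda/\lambda$. They also imply that $Du\in\Omega^*$ almost everywhere in $\Omega$. Since $\Omega^*$ is bounded and the graph of $\partial u$ is closed, $\partial u(x)$ meets $\overline{\Omega^*}$ for every $x\in\Omega$. If $x\in\Sigma$, then $\partial u(x)$ does not meet $\Omega^*$, by Theorem~\ref{figallikim}. Therefore
\[
\Sigma\subset\{x\in\Omega:\partial u(x)\cap\partial\Omega^*\ne\varnothing\}.
\]
When $\partial\Omega^*$ is of class $C^{d+1}$, Proposition~\ref{key} with $\Gamma=\partial\Omega^*$ gives $\dimH\Sigma\le n-1+1/d$. When $\partial\Omega^*$ is of class $C^\infty$, this holds for every $d$, and so $\dimH\Sigma\le n-1$.
\end{proof}

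\end{document}
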